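\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\bC{\mathbb C}
\newcommand\bZ{\mathbb Z}
\newcommand\bH{\mathbb H}
\newcommand\bG{\mathbf G}
\newcommand\br{\mathbf r}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\fm{\mathfrak m}
\newcommand\fc{\mathfrak c}
\newcommand\ep{\epsilon}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\MF{MF}
\DeclareMathOperator\Spec{Spec}

\begin{document}

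\title[Green polynomials at roots of unity]{Green polynomials at roots of unity, matrix factorizations, and higher Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be any invariant polynomial of a Weyl group. We decompose the category of matrix factorizations of $f$ over the graded affine Hecke algebra into pieces indexed by nilpotent orbits. Each piece is described by the restriction of $f$ to a reductive centralizer. An invariant of degree $d$ gives a Dirac operator on the homology of Springer fibers, whose index is expressed by Green polynomials at $d$-th roots of unity. We determine when its cohomology vanishes, and we lift the orthogonality of Green polynomials at these roots of unity to a vanishing theorem. As an application, we compute the support variety of the homology of every Springer fiber over the cohomology ring of the flag variety.
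\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The Dirac operator for graded affine Hecke algebras was introduced in \cite{BCT}. Ciubotaru and He \cite{CH} related it to Springer theory. They showed that Green polynomials attached to different nilpotent orbits are orthogonal for a $q$-elliptic pairing. At $q=-1$, the orbits that survive are those with solvable connected centralizer, and they account for the spin representations of the Weyl group.

The orthogonality holds for every $q$, so one may ask what replaces the Dirac operator at other roots of unity. Our answer starts from the remark that the order of $-1$ is the degree of the Casimir element. We replace that element by an arbitrary central element, and Clifford modules by matrix factorizations.

\subsection{}
Let $G$ be a complex adjoint semisimple group with Lie algebra $\mathfrak g$, Cartan subalgebra $\mathfrak t$ and Weyl group $W$. Set $V=\mathfrak t^*$, $S=S(V)$ and $Z=S^W=\bC[\mathfrak g]^G$. For $k\in\bC$, the graded Hecke algebra $\bH_k$ is generated by $\bC[W]$ and $S$, with
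$$\xi s_\alpha-s_\alpha s_\alpha(\xi)=2k\,\xi(\alpha^\vee),\qquad \xi\in V,\ \alpha\text{ simple}.$$
Its center is $Z$, and $\bH_0=A_W=\bC[W]\ltimes S$.

Let $e\in\mathfrak g$ be nilpotent, with orbit $\cO_e$ and Springer fiber $\cB_e$. Choose a Lie triple for $e$ with neutral element $h$. Let $C_e$ be the centralizer of the triple and $\fc_e$ its Lie algebra. The group $A(e)=C_e/C_e^0$ acts on the polynomial ring $R_e=\bC[\fc_e]^{C_e^0}$. Let $b_e\in\bC[A(e)]$ be the central idempotent of the representations of Springer type. It is central in $R_e\rtimes A(e)$ (Lemma \ref{l:blocks}). Put
$$\Gamma_e=b_e\,(R_e\rtimes A(e)),\qquad f_e(x)=f(x+kh)\quad (f\in Z,\ x\in\fc_e).$$
The equivariant homology of $\cB_e$ defines an exact functor $\Psi_e$ from $\Gamma_e$-modules to $\bH_k$-modules; see \eqref{e:Psi}. We write $\MF(B,f)$ for the $\bZ/2$-graded category of matrix factorizations of a central element $f$ over an algebra $B$. Any finitely generated module killed by $f$ is an object of this category.

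\begin{theorem}\label{t:1}
Let $k\in\bC$ and $f\in Z$.
\begin{enumerate}
\item Each $\Psi_e$ induces a fully faithful functor $\MF(\Gamma_e,f_e)\to\MF(\bH_k,f)$.
\item All morphisms from the image of $\Psi_e$ to the image of $\Psi_{e'}$ vanish unless $e'\in\overline{\cO}_e$.
\item These images generate $\MF(\bH_k,f)$ as a triangulated category.
\end{enumerate}
\end{theorem}

The simple $\Gamma_e$-modules are labelled by a point $x\in\Spec R_e$, up to $A(e)$, and a suitable irreducible representation $\psi$ of its stabilizer $A_x$. Their images $E(e,x,\psi)$ under $\Psi_e$ are Lusztig's standard modules, with central character $x+kh$. Let $T_x^*$ be the cotangent space of $\Spec R_e$ at $x$.

\begin{theorem}\label{t:2}\
\begin{enumerate}
\item Suppose $f_e(x)=0$. In $\MF(\bH_k,f)$,
$$\Hom^*(E(e,x,\psi),E(e,x,\psi'))\cong
\begin{cases}\Hom_{A_x}(\wedge T_x^*\otimes\psi,\psi'),&df_e(x)=0,\\ 0,&df_e(x)\ne0.\end{cases}$$
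In particular, $E(e,x,\psi)$ is nonzero in $\MF(\bH_k,f)$ exactly when $x$ is a critical point of $f_e$.
\item Let $\nu$ be a central character with $f(\nu)=0$. Some simple module with central character $\nu$ is nonzero in $\MF(\bH_k,f)$ if and only if $\nu$ is conjugate to $x+kh$, for some $e$ and some critical point $x$ of $f_e$.
\end{enumerate}
\end{theorem}

Part (2) is an analogue of Vogan's conjecture \cite{BCT} for an arbitrary central element. When $f$ is the Casimir element minus a constant, the critical points give the central characters $kh$ with $Z_G(e)^0$ solvable, which are the ones found in \cite{CH}. See Example \ref{ex:casimir}.

\subsection{}
Now take $k=0$, and let $f\ne0$ be homogeneous of degree $d\ge2$. Choose a basis $\xi_1,\dots,\xi_n$ of $V$. On $\wedge V$, let $\lambda_i$ be exterior multiplication by $\xi_i$, and let $\iota_i$ be contraction with the dual basis. For a finite dimensional graded $A_W$-module $X$ killed by $f$, define
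$$D_f=\sum_i\xi_i\otimes\iota_i+\frac1d\sum_i\frac{\partial f}{\partial\xi_i}\otimes\lambda_i\quad\text{on }X\otimes\wedge V.$$
This operator commutes with $W$, and its square is $f$, which acts by zero. Its cohomology $H_f(X)$ is a $W$-module graded by $\bZ/2\times\bZ/d$. For $d=2$, it is the usual Dirac operator at $k=0$, tensored with a spin module. In section \ref{s:5} we also define a graded vector space $H_f(X,Y)$ for two such modules.

Let $X(e,\phi)=E(e,0,\phi)$. This is the $\phi$-multiplicity space of $H_*(\cB_e)$, graded so that the Springer representation $\sigma(e,\phi)$ is in degree $0$. Its graded character $X_q(e,\phi)$ is the one in \cite{CH}, up to a twist by the sign character that affects none of our statements. Let $\fm_e$ be the augmentation ideal of $R_e$, and put
$$U_e=\fm_e/\fm_e^2,\qquad \mathcal E_e(\phi,\phi')=(\wedge U_e\otimes\phi\otimes\phi')^{A(e)}.$$

\begin{theorem}\label{t:3}\
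\begin{enumerate}
\item $H_f(X(e,\phi))\neq0$ if and only if $f_e\in\fm_e^2$.
\item In that case, $H_f(X(e,\phi))$ involves only Springer representations of orbits in $\overline\cO_e$. The multiplicity space of $\sigma(e,\phi')$ is $\mathcal E_e(\phi,\phi')$.
\item $H_f(X(e,\phi),X(e',\phi'))=0$ if $\cO_e\ne\cO_{e'}$. For $e=e'$, this space is $\mathcal E_e(\phi,\phi')$ if $f_e\in\fm_e^2$, and is zero otherwise.
\item Let $\zeta^d=1$ and $\wedge^{-\zeta}V=\sum_j(-\zeta)^j\wedge^jV$. Weighting degree $j$ by $\zeta^j$, the Euler characteristics of $H_f(X)$ and $H_f(X,Y)$ are
$$X_\zeta\otimes\wedge^{-\zeta}V\quad\text{and}\quad\langle X_\zeta\otimes\wedge^{-\zeta}V,\,Y_\zeta\rangle_W.$$
\end{enumerate}
\end{theorem}

The last expression is the $q$-elliptic pairing at $q=\zeta$. So (3) lifts \cite[Theorem 1.1]{CH}, at every root of unity whose order divides $d$, from Euler characteristics to cohomology.

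The module $X(e,\phi)$ is a module over the complete intersection $H^*(\cB)=S/SZ_+$, where $\cB$ is the flag variety. It therefore has a support variety in $Z_+/Z_+^2$, whose dimension is its complexity \cite{Av,AB}.

\begin{corollary}\label{c:4}
The support variety of $X(e,\phi)$ over $H^*(\cB)$ is the kernel of the restriction map $Z_+/Z_+^2\to U_e$. In particular it is a linear space, independent of $\phi$, and the complexity of $X(e,\phi)$ is
$$\sum_{j\ge2}\dim\pi_{2j-1}(\cO_e)\otimes\mathbb Q.$$
\end{corollary}

\subsection{}
The closest earlier work concerns the derived category of $A_W$. Kato \cite{Ka} proved the semiorthogonality of Springer modules. Building on this and on Rider \cite{Ri}, Polishchuk and Van den Bergh \cite{PV} decomposed that category by nilpotent orbits. Section \ref{s:2} adapts their stratification to $\bH_k$.

Passing from such decompositions to hypersurfaces is an idea of \cite{Ku,LP}. The link between quadrics and Clifford modules is due to \cite{BEH}, and the Koszul factorization of a point is used as in \cite{Dy}. Vanishing for the usual Dirac cohomology of standard modules is treated in \cite{Ch}.

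The scope of this paper is limited. It extends the framework of \cite{CH} from the Casimir element to all central elements. It does not settle any of the central open problems of the subject, and it says nothing new about the unitary dual. We also obtain no analogue, for $d>2$, of the positivity theorem of \cite{CH}.

\subsection{}
In section \ref{s:2}, we stratify $\bH_k$. In section \ref{s:3}, we transfer the stratification to factorizations and prove Theorem \ref{t:1}. Section \ref{s:4} proves Theorem \ref{t:2}. Section \ref{s:5} proves Theorem \ref{t:3} and Corollary \ref{c:4}. The appendix gives explicit formulas in types $A$, $B$ and $C$.

\section{A stratification of the graded Hecke algebra}\label{s:2}

\subsection{}
Let $\bG=G\times\bC^\times$ act on the nilpotent cone $\cN$ by $(g,t)\cdot y=t^{-2}\operatorname{Ad}(g)y$. Write the Springer sheaf as
$$\cA=\bigoplus_{e,\phi}\sigma(e,\phi)\otimes IC(\cO_e,\cL_\phi).$$
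Let $\bH$ be the graded Hecke algebra over $\bC[\br]$, so that $\bH_k=\bH/(\br-k)$. We use three known results.
\begin{enumerate}
\item[(a)] There is an isomorphism $\bH\cong\Ext^*_\bG(\cA,\cA)$. Under it, $\bC[W]$ acts by the Springer action, and $H^*_\bG(\mathrm{pt})=Z[\br]$ is the center \cite{Lu,So}.
\item[(b)] Springer fibers have no odd cohomology \cite{DLP}.
\item[(c)] The category $D^b_G(\cN)$ is the direct sum of two triangulated subcategories. One is generated by the simple summands of $\cA$, and the other by the remaining simple perverse sheaves \cite{RR}.
\end{enumerate}
Since $G$ is adjoint, $A(e)$ is a product of symmetric groups. Thus all its representations are self-dual, as are those of $W$.

The stabilizer of $e$ in $\bG$ has Levi factor $\{(c\,t^h,t)\}\cong C_e\times\bC^\times$. Hence on $\cO_e$,
\begin{equation}\label{e:orbit}
\Ext^*_\bG(\cL_\phi,\cL_{\phi'})=\Hom_{A(e)}(\phi,R_e[\br]\otimes\phi').
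\end{equation}
This space lies in even degrees, and $f\in Z$ acts on it by $f(x+\br h)$.

\begin{lemma}\label{l:blocks}
Let $j:\cO_e\to\cN$ be the inclusion.
\begin{enumerate}
\item The complexes $j^*\cA$ and $j^!\cA$ are direct sums of even shifts of local systems $\cL_\phi$ with $\phi$ of Springer type.
\item The idempotent $b_e$ is central in $R_e\rtimes A(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (b), both complexes have cohomology sheaves in even degrees only. They split into shifted local systems, because \eqref{e:orbit} vanishes in odd degrees.

Now forget the $\bC^\times$-equivariance. For irreducible $\phi$, the objects $j_!\cL_\phi$ and $j_*\cL_\phi$ are indecomposable. Up to shift, they have nonzero maps to and from $IC(\cO_e,\cL_\phi)$, respectively. So they lie in the same summand of (c) as this perverse sheaf.

If $\phi$ is not of Springer type, it follows that $\Ext^*_G(j_!\cL_\phi,\cA)$ and $\Ext^*_G(\cA,j_*\cL_\phi)$ vanish. Adjunction gives (1). If exactly one of $\phi,\phi'$ is of Springer type, then
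$$\Hom_{A(e)}(\phi,R_e\otimes\phi')=\Ext^*_G(j_!\cL_\phi,j_*\cL_{\phi'})=0.$$
This gives (2).
\end{proof}

\subsection{}
Let $M_e=H_*^{C_e^0\times\bC^\times}(\cB_e)$ be the equivariant cohomology of the fiber of $j^!\cA$ at $e$. It carries commuting actions of $\bH$ and $R_e[\br]\rtimes A(e)$, and it is free over $R_e[\br]$. Set $M_{e,k}=M_e/(\br-k)M_e$, and define
\begin{equation}\label{e:Psi}
\Psi_e(N)=(M_{e,k}\otimes_{R_e}N)^{A(e)}.
\end{equation}

Number the orbits $\cO_1,\dots,\cO_m$ so that $\cO_i\subset\overline\cO_j$ implies $i\le j$. Let $\ep_i\in\bC[W]$ be the central idempotent of the Springer representations of $\cO_i$. Put $B_i=\bH_k/(\ep_1,\dots,\ep_{i-1})$. Then $B_1=\bH_k$ and $B_{m+1}=0$. Each $B_i$ is a finite $Z$-module, hence Noetherian.

\begin{proposition}\label{p:strat}
Let $e\in\cO_i$, $B=B_i$, $\ep=\ep_i$ and $B'=\ep B\ep$.
\begin{enumerate}
\item The $B'$-modules $B\ep$ and $\ep B$ are finitely generated and projective. Multiplication $B\ep\otimes_{B'}\ep B\to B\ep B$ is bijective.
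\item The algebra $B'$ is Morita equivalent to $\Gamma_e$. Under this equivalence, $f\in Z$ becomes $f_e$, and $B\ep\otimes_{B'}-$ becomes $\Psi_e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bH^{(i)}$ be the equivariant Ext algebra of the restriction of $\cA$ to the open set $\bigcup_{l\ge i}\cO_l$. The orbit $\cO_i$ is closed in this set, so there is a long exact sequence
$$\cdots\to\Ext^*_\bG(j^*\cA,j^!\cA)\to\bH^{(i)}\to\bH^{(i+1)}\to\cdots.$$
By Lemma \ref{l:blocks} and \eqref{e:orbit}, the first term is even and free over $\bC[\br]$. By descending induction on $i$, so is $\bH^{(i)}$, and the sequence is short exact.

On this open set, $\ep$ projects $\cA$ onto a shifted local system $\cL$ on $\cO_i$. Its fiber is $\Phi=\bigoplus_\phi\sigma(e,\phi)\otimes\phi$. Therefore
\begin{gather*}
\ep\bH^{(i)}\ep=\Ext^*_\bG(\cL,\cL),\qquad \bH^{(i)}\ep=\Ext^*_\bG(\cL,j^!\cA),\\
\ep\bH^{(i)}=\Ext^*_\bG(j^*\cA,\cL).
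\end{gather*}
By Lemma \ref{l:blocks}, both $j^*\cA$ and $j^!\cA$ are sums of shifts of summands of $\cL$. So the last two modules are finitely generated and projective over $\ep\bH^{(i)}\ep$. For the same reason, composition identifies their tensor product with $\Ext^*_\bG(j^*\cA,j^!\cA)$.

It follows that $\bH^{(i+1)}=\bH^{(i)}/(\ep)$. All the modules involved are free over $\bC[\br]$, so we may specialize $\br=k$. This gives $\bH^{(i)}/(\br-k)=B_i$ and proves (1).

Finally,
$$B'=(\End\Phi\otimes R_e)^{A(e)},\qquad B\ep=(\Phi^*\otimes M_{e,k})^{A(e)}.$$
Since $b_e$ is central, $R_e\otimes\Phi$ is a projective generator for $\Gamma_e$. Hence $N\mapsto(\Phi\otimes N)^{A(e)}$ is an equivalence from $\Gamma_e$-modules to $B'$-modules. The natural map
$$(\Phi^*\otimes M_{e,k})^{A(e)}\otimes_{B'}(\Phi\otimes N)^{A(e)}\to(M_{e,k}\otimes_{R_e}N)^{A(e)}$$
is bijective, because $M_{e,k}$ is a sum of summands of $R_e\otimes\Phi$. This proves (2).
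\end{proof}

\section{Matrix factorizations}\label{s:3}

\subsection{}
Let $B$ be a Noetherian algebra and $f\in B$ a central element, possibly zero. A \emph{factorization} is a finitely generated $\bZ/2$-graded $B$-module with an odd endomorphism $D$ such that $D^2=f$. We call it \emph{projective} if the underlying module is projective.

Following \cite{EP}, let $\MF(B,f)$ be the quotient of the homotopy category of factorizations by the thick subcategory generated by totalizations of short exact sequences. Short exact sequences then give distinguished triangles. A module killed by $f$ is regarded as an even factorization with $D=0$. We need two standard facts.

\begin{enumerate}
\item[(F1)] If $P$ is projective, then $\Hom^*(P,M)$ in $\MF(B,f)$ is the cohomology of the complex $\Hom_B(P,M)$. Indeed, $\Hom_B(P,-)$ takes the totalization of a short exact sequence to an acyclic complex.
\item[(F2)] If $B$ has finite global dimension, every factorization has a finite resolution by projective factorizations, and is isomorphic to its totalization. Indeed, every factorization is a quotient of a sum of shifts of projective factorizations $Q\oplus Q$ with $D(u,v)=(fv,u)$, and one iterates.
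\end{enumerate}

\begin{lemma}\label{l:koszul}
Let $K=(K_n\to\cdots\to K_0)$ be a complex of finitely generated $B$-modules, with differential $\delta$, that is exact in positive degrees. Put $X=H_0(K)$. Suppose $s:K_j\to K_{j+1}$ satisfies $s^2=0$ and $\delta s+s\delta=f$. Then $(K,\delta+s)\to X$ is an isomorphism in $\MF(B,f)$.

In particular, if $B=\bC$, $f=0$ and $X=0$, then $\delta+s$ is exact.
\end{lemma}

\begin{proof}
The submodules $F_j=K_{>j}\oplus\delta K_{j+1}$ are stable under $\delta+s$. We have $F_0=\ker(K\to X)$ and $F_n=0$. The two components of $F_j/F_{j+1}$ are $K_{j+1}/\delta K_{j+2}$ and $\delta K_{j+1}$. The map $\delta$ takes the first isomorphically onto the second, so $F_j/F_{j+1}$ is contractible.
\end{proof}

\subsection{}
The next lemma passes a stratifying idempotent to factorizations.

\begin{lemma}\label{l:recollement}
Let $\ep\in B$ be an idempotent satisfying Proposition \ref{p:strat}(1). Put $B'=\ep B\ep$, $J=B\ep B$ and $\bar B=B/J$. Assume that $B'$ and $\bar B$ are Noetherian of finite global dimension. Then $B$ has finite global dimension, and the following hold.
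\begin{enumerate}
\item The functor $B\ep\otimes_{B'}-:\MF(B',f)\to\MF(B,f)$ is fully faithful, with right adjoint $M\mapsto\ep M$.
\item Restriction $\MF(\bar B,f)\to\MF(B,f)$ is fully faithful.
\item Every object of $\MF(B,f)$ lies in a triangle whose other two vertices belong to these two images.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $J\cong B\ep\otimes_{B'}\ep B$ is projective on both sides. Hence $\bar B$-modules have bounded projective dimension over $B$. So do the modules $B\ep\otimes_{B'}N$. For any $M$, the kernel and cokernel of $B\ep\otimes_{B'}\ep M\to M$ are $\bar B$-modules. Thus $B$ has finite global dimension.

Both functors in (1) are exact, and the first preserves projectives. So (F1) and (F2) give the adjunction. Its unit is an isomorphism, which proves (1).

For (2), let $N$ be a factorization over $\bar B$. Choose a finite resolution $P_\bullet\to N$ by projective factorizations over $B$. Since $J$ is right projective and $J\otimes_BN=0$, we have $\Tor^B_{>0}(\bar B,N)=0$. Hence $P_\bullet/JP_\bullet\to N$ is a projective resolution over $\bar B$. Maps from $P_\bullet$ to a factorization over $\bar B$ factor uniquely through $P_\bullet/JP_\bullet$. Now apply (F1).

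For (3), represent the object by a projective factorization $P$, and use the exact sequence
\[0\to B\ep\otimes_{B'}\ep P\to P\to P/JP\to0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
The algebra $\Gamma_e$ is a direct factor of $R_e\rtimes A(e)$, so it has finite global dimension. By Proposition \ref{p:strat}, we can apply Lemma \ref{l:recollement} to $B_m,B_{m-1},\dots,B_1$ in turn. This proves (1) and (3).

It also shows the following. If $e\in\cO_i$ and $M$ is a factorization killed by $\ep_1,\dots,\ep_{i-1}$, then
\begin{equation}\label{e:adj}
\Hom^*_{\MF(\bH_k,f)}(\Psi_eN,M)\cong\Hom^*_{\MF(\Gamma_e,f_e)}(N,\ep_iM),
\end{equation}
where $\ep_iM$ is viewed over $\Gamma_e$ by Morita equivalence.

If $e'\notin\overline\cO_e$, we may number the orbits so that $\cO_e$ precedes $\cO_{e'}$. The image of $\Psi_{e'}$ is then killed by $\ep_1,\dots,\ep_i$. So \eqref{e:adj} gives (2).
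\end{proof}

\section{Standard modules}\label{s:4}

\subsection{}
By Clifford theory, the simple $R_e\rtimes A(e)$-modules are the modules
$$N(x,\psi)=\Ind_{A_x}^{A(e)}(\bC_x\otimes\psi).$$
We consider those on which $b_e=1$. Every $x$ admits such a $\psi$, since the trivial representation of $A(e)$ is of Springer type. Set $E(e,x,\psi)=\Psi_eN(x,\psi)$.

\begin{proof}[Proof of Theorem \ref{t:2}]
(1) By Theorem \ref{t:1}, we may compute in $\MF(R_e\rtimes A(e),f_e)$. Choose an $A(e)$-stable space of homogeneous generators of $R_e$, and subtract from each generator its value at $x$. This gives an $A_x$-stable space $U\cong T_x^*$, with a basis $u_i$ generating the ideal of $x$.

Write $f_e=\sum u_ig_i$. By averaging, we may assume that $\sum g_i\otimes u_i\in R_e\otimes U$ is $A_x$-invariant. On $K=R_e\otimes\wedge U$, let $\delta$ be the Koszul differential, and let $s$ be exterior multiplication by this element. Then $\delta s+s\delta=f_e$. By Lemma \ref{l:koszul}, $\Ind_{A_x}^{A(e)}(K\otimes\psi)$ is a projective factorization isomorphic to $N(x,\psi)$.

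By (F1), the required space is the cohomology of
$$\Hom_{R_e\rtimes A_x}(K\otimes\psi,N(x,\psi')).$$
Before taking $A_x$-invariants, this complex is a direct sum over the points $y\in A(e)\cdot x$. At $y\ne x$, the specialization of $\delta$ is exact, so the summand is acyclic by Lemma \ref{l:koszul}.

At $y=x$, we have $\delta=0$, and $s$ is multiplication by $\sum g_i(x)u_i=df_e(x)$. This map is exact if $df_e(x)\neq0$, and it is zero otherwise. The formula follows. At a critical point with $\psi=\psi'$, the term $\wedge^0T^*_x$ gives a nonzero endomorphism.

(2) Suppose $\nu=x+kh$ for a critical point $x$. By (1), $E(e,x,\psi)$ is nonzero in $\MF(\bH_k,f)$. Hence so is one of its composition factors.

Conversely, suppose there is no such critical point. By (1), all standard modules with central character $\nu$ vanish in $\MF(\bH_k,f)$. Let $L$ be simple with central character $\nu$, and let $i$ be minimal with $\ep_iL\ne0$. Then $\ep_iL$ corresponds to a simple module $N(x,\psi)$. The kernel of the surjection $E(e,x,\psi)\to L$ is killed by $\ep_1,\dots,\ep_i$. By descending induction on $i$, its composition factors vanish in $\MF(\bH_k,f)$. Therefore $L$ vanishes as well.
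\end{proof}

\begin{example}\label{ex:casimir}
Let $f(y)=(y,y)-c$, where $(\ ,\ )$ is the Killing form. This form is nondegenerate on $\fc_e$, and $h$ is orthogonal to $\fc_e$. So
$$f_e(x)=(x,x)+k^2(h,h)-c.$$
If $\fc_e$ has a simple factor, then the Casimir of that factor is a coordinate on $\Spec R_e$, and $f_e$ has no critical point. If $\fc_e$ is abelian, the only critical point is $x=0$. Thus the orbits that contribute are those for which $Z_G(e)^0$ is solvable.
\end{example}

\section{Higher Dirac operators and the elliptic pairing}\label{s:5}

\subsection{}
From now on $k=0$. Let $f\in Z_+$, and let $X,Y$ be finite dimensional graded $A_W$-modules killed by $f$. Define
$$g_i(\xi'',\xi')=\int_0^1\frac{\partial f}{\partial\xi_i}\bigl(t\xi''+(1-t)\xi'\bigr)\,dt.$$
These polynomials are symmetric in $\xi''$ and $\xi'$. They satisfy $\sum(\xi_i''-\xi_i')g_i=f(\xi'')-f(\xi')$. Put
$$\delta=\sum_i(\xi_i''-\xi_i')\,\iota_i,\qquad s=\sum_ig_i(\xi'',\xi')\,\lambda_i.$$

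Consider $K(X)=S\otimes X\otimes\wedge V$. Here $\xi''$ acts on $S$, $\xi'$ acts on $X$, and $W$ acts diagonally. With the differential $\delta$, this is the Koszul resolution of $X$ by projective $A_W$-modules. By Lemma \ref{l:koszul}, $(K(X),\delta+s)\cong X$ in $\MF(A_W,f)$.

Define $H_f(X,Y)$ to be the cohomology of $\delta+s$ on $(Y\otimes X\otimes\wedge V)^W$, with $\xi''$ now acting on $Y$. Let $Y^*$ be the dual module, on which $V$ acts by transposition. By (F1),
\begin{equation}\label{e:dual}
H_f(X,Y)^*\cong\Hom^*_{\MF(A_W,f)}(X,Y^*).
\end{equation}

Rescaling $\wedge^jV$ by $(\sqrt{-1})^j$ turns $-\delta+s$ into a multiple of $\delta+s$. Together with the symmetry of the $g_i$, this gives
\begin{equation}\label{e:sym}
H_f(X,Y)\cong H_f(Y,X).
\end{equation}

Suppose $f$ is homogeneous of degree $d$. Then $g_i(0,\xi')=\frac1d\,\partial f/\partial\xi_i$. If $\sigma$ is a $W$-module on which $V$ acts by zero, the same rescaling gives
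\begin{equation}\label{e:mult}
H_f(X,\sigma)\cong(\sigma\otimes H_f(X))^W.
\end{equation}
Place $\wedge^jV$ in degree $j$. Then $\delta$ has degree $0$ and $s$ has degree $d$, so these spaces are $\bZ/d$-graded. All the constructions of sections \ref{s:2}--\ref{s:4} at $k=0$ and $x=0$ can be made homogeneous. Hence the isomorphisms below respect this grading.

\begin{proof}[Proof of Theorem \ref{t:3}]
At $x=0$, we have $T_x^*=U_e$. The condition $df_e(0)=0$ means that $f_e\in\fm_e^2$. Let $e\in\cO_i$.

If $f_e\notin\fm_e^2$, then $X(e,\phi)$ vanishes in $\MF(A_W,f)$ by Theorem \ref{t:2}. By \eqref{e:dual} and \eqref{e:mult}, $H_f(X(e,\phi),Y)=0$ for all $Y$, and $H_f(X(e,\phi))=0$.

Suppose $f_e\in\fm_e^2$. Apply \eqref{e:adj} to $M=\sigma(e',\phi')$. If $e'\notin\overline\cO_e$, number the orbits so that $\cO_e$ precedes $\cO_{e'}$. Then the result is zero. If $e'=e$, then $\ep_iM$ corresponds to $N(0,\phi')$, and the computation in section \ref{s:4} gives the dual of $\mathcal E_e(\phi,\phi')$. By \eqref{e:dual} and \eqref{e:mult}, this proves (2). Since $\mathcal E_e(\phi,\phi)\neq0$, it also completes (1).

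For (3), take $M=X(e',\phi')^*$. It has the same $W$-types as $X(e',\phi')$. If the two orbits differ, then by \eqref{e:sym} we may assume that $\cO_e$ precedes $\cO_{e'}$. Then $\ep_1,\dots,\ep_i$ kill $M$, and \eqref{e:adj} gives zero.

If $e=e'$, then $\ep_1,\dots,\ep_{i-1}$ kill $M$. Moreover, $\ep_iM=\sigma(e,\phi')$ is concentrated in degree $0$, so it again corresponds to $N(0,\phi')$. We conclude as in (2).

Finally, the differentials are odd and preserve degrees modulo $d$. So the Euler characteristics in (4) can be computed on $X\otimes\wedge V$ and on $(Y\otimes X\otimes\wedge V)^W$. This gives the stated formulas.
\end{proof}

\subsection{}
We recall the description of support varieties from \cite{Av,AB}. Let $X$ be a nonzero finitely generated module over $S/SZ_+$. A nonzero class $\bar f\in Z_+/Z_+^2$ lies in the support variety of $X$ if and only if $X$ has infinite projective dimension over $S/(f)$. The dimension of this variety is the complexity of $X$.

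\begin{proof}[Proof of Corollary \ref{c:4}]
Let $0\ne f\in Z_+$, not necessarily homogeneous, and let $X=X(e,\phi)$. By \cite{Or,EP}, $X$ has finite projective dimension over $S/(f)$ if and only if it vanishes in $\MF(S,f)$. This happens if and only if $K(X)$ is contractible over $S$. Averaging a contraction over $W$ shows that this is equivalent to the vanishing of $X$ in $\MF(A_W,f)$. By Theorem \ref{t:2}, the last condition says that $f_e\notin\fm_e^2$. This proves the first claim.

In degree $j$, the map $Z_+/Z_+^2\to U_e$ is dual to
$$\pi_{2j-1}(C_e)\otimes\bC\to\pi_{2j-1}(G)\otimes\bC.$$
Lie groups have no rational homotopy in positive even degrees. So for $j\ge2$, the cokernel of this map is $\pi_{2j-1}(\cO_e)\otimes\bC$. Since $Z$ has no generators of degree $1$, the formula for the complexity follows.
\end{proof}

\appendix
\section{Classical types}

Let $m_i$ be the number of Jordan blocks of $e$ of size $i$, and let $p_d(y)=\operatorname{tr}(y^d)$ in the defining representation. We keep $k=0$. The algebra $\fc_e$ is a sum of classical Lie algebras, one for each $i$, with a trace condition in type $A$. On it,
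$$p_d(x)=\sum_i i\,p_d(x^{(i)}).$$

\subsection{}
In type $A_{n-1}$, the factors are $\mathfrak{gl}(m_i)$, and $p_d$ is indecomposable on $\mathfrak{gl}(m)$ exactly when $d\le m$. Hence, for $d\ge2$,
$$H_{p_d}(X(e))\ne0\iff m_i<d\ \text{ for all }i.$$
For $d=2$, these are the strict partitions, which index Schur's spin characters. The support variety of $X(e)$ is spanned by the $p_d$ with $\max_im_i<d\le n$. Its complexity is $n-\max_im_i$.

\subsection{}
In types $B_n$ and $C_n$, the factors are $\mathfrak{sp}(m_i)$ or $\mathfrak{so}(m_i)$. The invariant $p_{2j}$ is indecomposable on $\mathfrak{sp}(m)$ exactly when $2j\le m$. It is indecomposable on $\mathfrak{so}(m)$ exactly when $2j<m$.

Let $\rho$ be the largest of the numbers $m_i/2$ for the symplectic factors and $\lfloor(m_i-1)/2\rfloor$ for the orthogonal factors. Then
$$H_{p_{2j}}(X(e,\phi))\ne0\iff j>\rho,$$
and $X(e,\phi)$ has complexity $n-\rho$.

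\end{document}
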